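\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,latexsym}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}

\title[Novikov algebras with solvable invariants]{On the solvability of Novikov algebras with solvable algebras of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let an arbitrary finite group $G$ of order $n$ act on a Novikov algebra $N$ over a field whose characteristic does not divide $n$. We prove that the solvability of $N^G$ implies the solvability of $N$. Moreover, if $N^G$ is right nilpotent of index $r$, then $N$ is right nilpotent of index at most $2nr+3n-1$, and the leading term $2nr$ cannot be lowered. We obtain a similar linear bound for gradings with finite support by arbitrary groups, under a condition on the characteristic that is necessary and sufficient. In characteristic $0$ we extend the solvability theorem to actions of all finite dimensional semisimple Hopf algebras.
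\end{abstract}

\maketitle

\section{Introduction}

{\em Novikov algebras} are the algebras over a field $K$ defined by the two identities
\begin{gather}
(x,y,z)=(y,x,z),\label{f1}\\
(xy)z=(xz)y,\label{f2}
\end{gather}
in which $(x,y,z)$ stands for the associator $(xy)z-x(yz)$.

They originate in the work of I.M. Gelfand and I.Ya. Dorfman \cite{GD} on Hamiltonian operators and of A.A. Balinskii and S.P. Novikov \cite{BN} on Poisson brackets. The study of their nilpotency properties was begun by E.I. Zelmanov \cite{Zel} in 1987. In 2020 I. Shestakov and Z. Zhang \cite{ShZh} showed that, over any field, a Novikov algebra is solvable if and only if it is right nilpotent. More recent work concerns polynomial identities \cite{DIU} and radicals \cite{Pan1,Pan2}.

We are interested in the passage from the algebra of invariants to the whole algebra. The model result is the 1973 theorem of G. Bergman and I. Isaacs \cite{BI}: if a finite group $G$ acts on an associative ring without $|G|$-torsion and the fixed ring is nilpotent, then so is the ring itself. In 1991 A.P. Semenov \cite{Sem} proved the corresponding statement on solvability for Jordan algebras of characteristic $0$. Neither theorem restricts the structure of $G$. For associative algebras there are also versions for gradings with finite support, due to M. Cohen and L. Rowen \cite{CR}, and for semisimple Hopf algebras, due to Yu. Bahturin and V. Linchenko \cite{BL}.

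For Novikov algebras the problem was first considered by V. Zhelyabin and U. Umirbaev \cite{ZhU}, who treated $\mathbb{Z}_n$-gradings with $n=2^k3^l$. In 2021 the same authors \cite{UZ} proved that a Novikov algebra $N$ is solvable in each of the following cases, provided that $|G|\neq 0$ in $K$:

$(i)$ $N$ is graded by a finite {\em abelian} group $G$ and $N_0$ is solvable;

$(ii)$ a finite {\em solvable} group $G$ acts on $N$ and $N^G$ is solvable.

\noindent To our knowledge, these have remained the most general results of this kind. Their proofs reduce the problem to cyclic groups, so they do not reach nonabelian simple groups, and no bound for the index of right nilpotency is stated.

Our main result (Theorem \ref{t1}) removes the solvability of $G$ and gives such a bound. If $G$ is any finite group of order $n\neq 0$ in $K$, then
\[
(N^G)^{[r]}=0\quad\Longrightarrow\quad N^{[2nr+3n-1]}=0,
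\]
where $N^{[m]}$ is the $m$th right power of $N$. For all $n\geq 2$ and $r\geq 1$ there is an example of index $2nr-n$. Thus the best bound is determined up to a summand less than $4n$, uniformly in $r$. The restriction on the characteristic is necessary for every finite group.

Next we consider gradings by an arbitrary group, possibly infinite or nonabelian, supported in a set $X$ of $d$ elements containing the identity $e$. We prove (Theorem \ref{t2}) that $N_e^{[r]}=0$ implies $N^{[2dr+3d+1]}=0$, unless $K$ has characteristic $p>0$ and $X$ contains a subgroup of order $p$. In the excluded case there is always a counterexample. Finally, if $K$ has characteristic $0$ and a semisimple Hopf algebra $\mathcal H$ of dimension $n$ acts on $N$, then $(N^{\mathcal H})^{[r]}=0$ implies $N^{[n^2(r+1)+1]}=0$ (Theorem \ref{t3}). We make no claim about general Hopf algebras in positive characteristic.

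The proof of Theorem \ref{t1} uses no subnormal series. We work in the commutative algebra of right multiplications of $N$ and adapt D. Benson's argument for the Noether bound of P. Fleischmann \cite{Fl} and J. Fogarty \cite{Fo}. That argument uses functions vanishing on the graphs of the elements of $G$ (see also H. Derksen \cite{De}). The map sending $x\in N$ to the right multiplication by $x$ behaves like a first order differential operator, and so we need functions that vanish to the second order on the graphs outside a coset of a subgroup. Our way of producing them is inspired by the work of A. Conca and J. Herzog \cite{CH} on products of ideals of linear forms.

Section 2 collects identities for right multiplications. Sections 3 and 4 describe long products of right multiplications in the presence of a finite group. Theorems \ref{t1}, \ref{t2}, and \ref{t3} are stated and proved in Sections 5, 6, and 7, respectively.

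\section{Right multiplications}

Let $N$ be a Novikov algebra over $K$. Put $N^{[1]}=N^{(0)}=N$, $N^{[m+1]}=N^{[m]}N$, and $N^{(m+1)}=N^{(m)}N^{(m)}$. We call $N$ {\em right nilpotent} if $N^{[m]}=0$ for some $m$, the least such $m$ being its {\em index}, and {\em solvable} if $N^{(m)}=0$ for some $m$. These two properties are equivalent by \cite{ShZh}. Products without parentheses are read from left to right.

Linear operators on $N$ are written on the right. Define $R(x),L(x)\in\End_K(N)$ by $yR(x)=yx$ and $yL(x)=xy$. Put
\[
V=R(N)=\{R(x)\mid x\in N\},
\]
and let $S$ be the subalgebra of $\End_K(N)$ generated by $V$ and $1$. By (\ref{f2}), $S$ is commutative. If $U$ is a subspace of a unital commutative algebra, then $U^k$ denotes the span of the products of exactly $k$ elements of $U$, and $U^0=K1$. In this notation $N^{[m+1]}=NV^m$. Set
\[
S_k=V^kS\quad (k\geq 1),\qquad S_k=S\quad(k\leq 0).
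\]
These ideals form a descending chain, and $V^iS_k\subseteq S_{i+k}$ for all $i\geq 0$ and $k\in\mathbb{Z}$.

The two lemmas of this section are operator forms of facts from \cite[Lemma 1 and Corollary 3]{UZ}. We include short proofs.

\begin{lm}\label{l1}
For each $x\in N$ the formula $D_x(s)=sL(x)-L(x)s$ defines a derivation of $S$. For all $s,t\in S$ we have
\begin{gather}
D_{xs}(t)=sD_x(t),\label{f3}\\
R(xs)=R(x)s+D_x(s).\label{f4}
\end{gather}
\end{lm}
\begin{proof}
By (\ref{f1}),
\[
yD_x(R(z))=-(x,y,z)=-(y,x,z)=y\bigl(R(xz)-R(x)R(z)\bigr).
\]
This is (\ref{f4}) for $s\in V$. It also shows that the inner derivation $D_x$ of $\End_K(N)$ maps $V$, and therefore $S$, into $S$.

Identity (\ref{f2}) means that $L(xz)=L(x)R(z)$. Hence $L(xs)=L(x)s$ for all $s\in S$, and
$D_{xs}(t)=tL(x)s-L(x)st=D_x(t)s$. This proves (\ref{f3}).

Formula (\ref{f4}) is trivial for $s=1$. If it holds for $s$ and for $t$, with $x$ arbitrary, then
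\[
R(xst)=R(xs)t+D_{xs}(t)=R(x)st+D_x(s)t+sD_x(t)=R(x)st+D_x(st).
\]
So it holds on all of $S$.
\end{proof}

\begin{lm}\label{l2}
If $A$ is a subalgebra of $N$ and $A^{[r]}=0$, then $R(A)^{r+1}=0$ in $S$.
\end{lm}
\begin{proof}
Let $x_1,\ldots,x_{r+1}\in A$ and $v_i=R(x_i)$. Since $x_1v_2\cdots v_r=0$, Lemma \ref{l1} gives
\[
0=R(x_1v_2\cdots v_r)v_{r+1}=v_1\cdots v_{r+1}+\sum_{i=2}^rD_{z_i}(v_i),
\]
where $z_i$ is $x_1v_2\cdots v_{r+1}$ with the factor $v_i$ omitted. Each $z_i$ belongs to $A^{[r]}=0$.
\end{proof}

\section{Group actions on right multiplications}

In Sections 3 and 4, $G$ is a finite group of order $n$, with $n\neq 0$ in $K$, acting on $N$ on the right by automorphisms $x\mapsto x^g$. The action need not be faithful. We write
\[
A=N^G=\{x\in N\mid x^g=x\text{ for all }g\in G\}.
\]
The group acts on $\End_K(N)$ by conjugation, and
\[
R(x)^g=R(x^g),\qquad (xs)^g=x^gs^g,\qquad D_x(s)^g=D_{x^g}(s^g)
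\]
for $x\in N$ and $s\in S$. In particular, $S$ and all $V^k$ are $G$-stable. Denote by $\pi$ the averaging operator $w\mapsto \frac1n\sum_{g\in G}w^g$, both on $N$ and on $S$. For $x\in N$, $s\in S$, and $c\in S^G$ we have
\begin{equation}\label{f5}
\begin{gathered}
\pi(R(x))=R(\pi(x)),\qquad \pi(D_x(c))=D_{\pi(x)}(c),\\
\pi(xc)=\pi(x)c,\qquad \pi(sc)=\pi(s)c.
\end{gathered}
\end{equation}

Consider the commutative algebra $T=S\otimes_KS$ and its subspace $W=V\otimes 1+1\otimes V$. Then $W^m=\sum_{i+j=m}V^i\otimes V^j$. For $g\in G$ define a homomorphism
\[
\mu_g:T\to S,\qquad \mu_g(s\otimes t)=st^g,
\]
and put
\[
I_g=\ker\mu_g,\qquad U_g=\{v^g\otimes 1-1\otimes v\mid v\in V\}\subseteq I_g\cap W.
\]
Clearly,
\begin{equation}\label{f6}
W=U_g+1\otimes V\quad\text{for every }g\in G.
\end{equation}
The linear map $\tau=\frac1n\sum_g\mu_g$ satisfies $\tau(s\otimes t)=s\pi(t)$ and vanishes on $\bigcap_gI_g$.

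For $k=1$ the next lemma is Benson's argument mentioned in the Introduction.

\begin{lm}\label{l3}
If $k\geq 1$ and $m\geq n+k-1$, then
\[
V^m\subseteq\sum_{j=k}^mV^{m-j}\pi(V^j).
\]
\end{lm}
\begin{proof}
Let $G=\{g_1,\ldots,g_n\}$. By (\ref{f6}) and induction on $l$,
\[
W^l\subseteq U_{g_1}\cdots U_{g_n}T+\sum_{i=0}^{\min(l,n-1)}U_{g_1}\cdots U_{g_i}(1\otimes V^{l-i}).
\]
Indeed, to pass from $l$ to $l+1$ we multiply the $i$th term of the sum by $W=U_{g_{i+1}}+1\otimes V$.

Take $l=m$. The first summand lies in $\bigcap_gI_g$. In the remaining terms $m-i\geq k$, so they lie in $\sum_{j=k}^mV^{m-j}\otimes V^j$. It remains to apply $\tau$ to $V^m\otimes 1\subseteq W^m$.
\end{proof}

For a subgroup $H$ of $G$ and $u\in G$ put
\[
P_{Hu}=\bigcap_{g\in G\setminus Hu}I_g^2,
\]
the empty intersection being $T$.

\begin{lm}\label{l4}
If $m\geq 2n-1$, then
\begin{equation}\label{f7}
W^m\subseteq\bigcap_{g\in G}I_g+\sum_{H,u}\bigl(1\otimes R(N^H)\bigr)\bigl(W^{m-1}\cap P_{Hu}\bigr),
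\end{equation}
where $H$ runs over the subgroups of $G$ and $u$ runs over $G$.
\end{lm}
\begin{proof}
Let $Y$ be a nonempty subset of $G$, let $u\in Y$, and let $H$ be the subgroup generated by all $gu^{-1}$ with $g\in Y$. Then $Y\subseteq Hu$. We claim that
\begin{equation}\label{f8}
W=\sum_{g\in Y}U_g+1\otimes R(N^H).
\end{equation}
If $g\in Y$, $h=gu^{-1}$, and $v\in V$, then
\[
1\otimes(v^h-v)=(v^g\otimes 1-1\otimes v)-\bigl((v^h)^u\otimes 1-1\otimes v^h\bigr)\in U_g+U_u.
\]
These elements $h$ generate the finite group $H$, and $v^{hh'}-v=((v^h)^{h'}-v^h)+(v^h-v)$. Therefore $1\otimes(v^h-v)\in\sum_{g\in Y}U_g$ for all $h\in H$. Since $\frac1{|H|}\sum_{h\in H}v^h\in R(N^H)$, the right hand side of (\ref{f8}) contains $1\otimes V$. It also contains $U_u$, so (\ref{f8}) follows from (\ref{f6}).

Denote the right hand side of (\ref{f7}) by $M$. For a function $k:G\to\{0,1,2\}$ put $|k|=\sum_gk(g)$ and $U(k)=\prod_gU_g^{k(g)}$. We show by downward induction on $|k|\leq 2n-1$ that
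\[
U(k)W^{m-|k|}\subseteq M.
\]
The case $k=0$ is the assertion of the lemma.

If $|k|=2n-1$, then $k(g)\geq 1$ for all $g$, and so $U(k)T\subseteq\bigcap_gI_g$. Let $|k|<2n-1$. Apply (\ref{f8}) with $Y=\{g\mid k(g)<2\}$ to one factor $W$. We obtain
\[
U(k)W^{m-|k|}\subseteq\sum_{g\in Y}U(k)U_gW^{m-|k|-1}+\bigl(1\otimes R(N^H)\bigr)U(k)W^{m-|k|-1}.
\]
The terms indexed by $g\in Y$ lie in $M$ by the induction hypothesis. Since $k(g)=2$ for all $g\notin Hu$, we have $U(k)W^{m-|k|-1}\subseteq W^{m-1}\cap P_{Hu}$. Hence the last term lies in $M$ as well.
\end{proof}

\section{Right nilpotency modulo invariants}

For $m\geq 1$ consider the ideal
\[
J_m=R(A)S_{m-2n}
\]
of $S$. Notice that $V^iJ_m\subseteq J_{m+i}$. The aim of this section is to show that $S_m\subseteq J_m$ for all $m\geq 3n-2$.

\begin{lm}\label{l5}
Let $y\in N$, $s\in V^i$, and $t\in V^j$, where $i,j\geq 0$. Then

$(a)$ $R(\pi(ys))\in J_{i+1}$;

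$(b)$ $D_{\pi(ys)}(\pi(t))\in J_{i+j+1}$.
\end{lm}
\begin{proof}
Lemma \ref{l3} gives $V^n\subseteq\sum_{l=1}^nV^{n-l}\pi(V^l)$. Applying this repeatedly, we see that $V^i$ is spanned by products $s_0c_1\cdots c_q$, $q\geq 0$, such that
\[
s_0\in V^{i_0},\quad c_\nu\in\pi(V^{i_\nu}),\quad 0\leq i_0\leq n-1,\quad 1\leq i_\nu\leq n,\quad i_0+\ldots+i_q=i.
\]
We may assume that $s$ is such a product. Then $\pi(ys)=ac_1\cdots c_q$ by (\ref{f5}), where $a=\pi(ys_0)\in A$. By Lemma \ref{l1},
\[
R(\pi(ys))=R(a)c_1\cdots c_q+\sum_{\nu=1}^q\bigl(R(ac_\nu)-R(a)c_\nu\bigr)\prod_{\lambda\neq\nu}c_\lambda.
\]
Here $a$ and $ac_\nu$ belong to $A$. The products $c_1\cdots c_q$ and $\prod_{\lambda\neq\nu}c_\lambda$ belong to $S_{i+1-2n}$, because $i-i_0-i_\nu\geq i+1-2n$. This proves $(a)$.

By (\ref{f4}) and (\ref{f5}),
\[
D_{\pi(ys)}(\pi(t))=R\bigl(\pi(ys\pi(t))\bigr)-R(\pi(ys))\pi(t).
\]
Since $\pi(t)\in V^j$ and $s\pi(t)\in V^{i+j}$, statement $(b)$ follows from $(a)$.
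\end{proof}

\begin{pr}\label{p1}
If $m\geq 2n-1$, then $\pi(V^m)\subseteq J_m$.
\end{pr}
\begin{proof}
We have $\pi(V^m)=\pi\tau(1\otimes V^m)\subseteq\pi\tau(W^m)$, and $\tau$ vanishes on $\bigcap_gI_g$. By Lemma \ref{l4}, it is enough to prove that
\[
\pi\tau\bigl((1\otimes R(x))\varphi\bigr)\in J_m
\]
whenever $x\in N^H$ and $\varphi\in W^{m-1}\cap P_{Hu}$. Write $\varphi$ as a finite sum
\[
\varphi=\sum_\alpha s_\alpha\otimes t_\alpha,\qquad s_\alpha\in V^{i_\alpha},\quad t_\alpha\in V^{j_\alpha},\quad i_\alpha+j_\alpha=m-1,
\]
and put $z=x^u$. We claim that
\begin{equation}\label{f9}
\sum_\alpha s_\alpha D_{x^g}(t_\alpha^g)=\sum_\alpha s_\alpha D_z(t_\alpha^g)\quad\text{for all }g\in G.
\end{equation}
If $g\in Hu$, then $x^g=z$ and there is nothing to prove. Suppose that $g\notin Hu$. For any $y\in N$ the linear map $\delta:T\to S$ given by $\delta(s\otimes t)=sD_y(t^g)$ satisfies
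\[
\delta(\psi\psi')=\delta(\psi)\mu_g(\psi')+\mu_g(\psi)\delta(\psi').
\]
Hence $\delta(I_g^2)=0$. Since $\varphi\in I_g^2$, both sides of (\ref{f9}) are zero.

Averaging (\ref{f9}) over $G$ and using (\ref{f3}), we get
\[
\sum_\alpha s_\alpha\pi(D_x(t_\alpha))=\sum_\alpha s_\alpha D_z(\pi(t_\alpha))=\sum_\alpha D_{zs_\alpha}(\pi(t_\alpha)).
\]
By (\ref{f4}), $R(x)t_\alpha=R(xt_\alpha)-D_x(t_\alpha)$. Therefore
\[
\tau\bigl((1\otimes R(x))\varphi\bigr)=\sum_\alpha s_\alpha\pi(R(x)t_\alpha)=\sum_\alpha s_\alpha R(\pi(xt_\alpha))-\sum_\alpha D_{zs_\alpha}(\pi(t_\alpha)).
\]
Now average once more. By (\ref{f5}),
\[
\pi\tau\bigl((1\otimes R(x))\varphi\bigr)=\sum_\alpha\pi(s_\alpha)R(\pi(xt_\alpha))-\sum_\alpha D_{\pi(zs_\alpha)}(\pi(t_\alpha)).
\]
By Lemma \ref{l5}$(a)$, the terms of the first sum lie in $V^{i_\alpha}J_{j_\alpha+1}\subseteq J_m$. By Lemma \ref{l5}$(b)$, the terms of the second sum lie in $J_{i_\alpha+j_\alpha+1}=J_m$.
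\end{proof}

\begin{pr}\label{p2}
If $m\geq 3n-2$, then $S_m\subseteq R(A)S_{m-2n}$. Consequently,
\[
S_{2nk+n-2}\subseteq R(A)^kS\quad\text{for all }k\geq 1.
\]
\end{pr}
\begin{proof}
Lemma \ref{l3} with $k=2n-1$ and Proposition \ref{p1} give
\[
V^m\subseteq\sum_{j=2n-1}^mV^{m-j}\pi(V^j)\subseteq\sum_{j=2n-1}^mV^{m-j}J_j\subseteq J_m.
\]
As $J_m$ is an ideal, $S_m\subseteq J_m$. The second statement follows from the first by induction on $k$.
\end{proof}

\section{Solvability and finite groups of automorphisms}

\begin{theor}\label{t1}
Let $G$ be an arbitrary finite group of order $n$ acting by automorphisms on a Novikov algebra $N$ over a field $K$ whose characteristic does not divide $n$. If $(N^G)^{[r]}=0$, then
\[
N^{[2nr+3n-1]}=0.
\]
In particular, $N$ is solvable whenever $N^G$ is solvable.
\end{theor}
\begin{proof}
By Lemma \ref{l2}, $R(N^G)^{r+1}=0$. Proposition \ref{p2} with $k=r+1$ gives $S_{2nr+3n-2}=0$. Hence $N^{[2nr+3n-1]}=NV^{2nr+3n-2}=0$. The last statement follows because solvability and right nilpotency are equivalent.
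\end{proof}

When there are no nonzero invariants, we obtain a counterpart of V.A. Kreknin's theorem \cite{Kr} on Lie algebras with a regular automorphism. It holds for all finite groups and has a logarithmic bound.

\begin{co}\label{c1}
Let $G$, $N$, and $K$ be as in Theorem \ref{t1}, and let $N^G=0$. Then $N^{[3n-1]}=0$, and $N^{(k)}=0$ for $k=1+\lceil\log_2(3n-2)\rceil$.
\end{co}
\begin{proof}
Proposition \ref{p2} gives $S_{3n-2}=0$, and so $N^{[3n-1]}=0$. Since $D_x(V)\subseteq S_1$, formula (\ref{f4}) shows that $R(N^{[j]})\subseteq S_{j-1}$. Thus $N^{[i]}N^{[j]}\subseteq N^{[i+j-1]}$, as in \cite[Lemma 2]{UZ}. By induction, $N^{(k)}\subseteq N^{[2^{k-1}+1]}$ for all $k\geq 1$.
\end{proof}

We now examine the sharpness of Theorem \ref{t1}. We use the familiar multiplication
\begin{equation}\label{f10}
e_ie_j=(j+\gamma)e_{i+j},\qquad \gamma\in K.
\end{equation}
It satisfies (\ref{f1}) and (\ref{f2}), since
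\[
(e_ie_j)e_k=(j+\gamma)(k+\gamma)e_{i+j+k},\qquad (e_i,e_j,e_k)=-k(k+\gamma)e_{i+j+k}.
\]

\begin{ex}\label{e1}
Let $n\geq 2$, $r\geq 1$, and $m=2nr-n$. Suppose that $K$ contains a primitive $n$th root of unity $\zeta$ and that $n-1\neq 0$ in $K$. Let $N$ have the basis $e_1,\ldots,e_{m-1}$ and the multiplication (\ref{f10}) with $\gamma=-n$, where $e_k=0$ for $k\geq m$. The automorphism $e_j\mapsto\zeta^je_j$ generates a group $G$ of order $n$, and $N^G$ is spanned by the $e_j$ with $n\mid j$.

Since $R(e_n)=0$, a nonzero product $e_{j_1}\cdots e_{j_r}$ of invariant basis elements would have $j_2,\ldots,j_r\geq 2n$. But then $j_1+\ldots+j_r\geq n+2n(r-1)=m$, and the product is zero. Hence $(N^G)^{[r]}=0$. On the other hand,
\[
e_1R(e_1)^{m-2}=(1-n)^{m-2}e_{m-1}\neq 0.
\]
So the index of $N$ is exactly $2nr-n$, and the coefficient $2n$ of $r$ in Theorem \ref{t1} is best possible.
\end{ex}

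\begin{ex}\label{e2}
Let $K$ have characteristic $p>0$, and let $G$ be any finite group of order divisible by $p$. Put $B=K[x_1,x_2,\ldots]/(x_1^p,x_2^p,\ldots)$. Let $B_+$ be the ideal generated by all $x_i$, and let $\Omega$ be the free $B$-module with basis $u_1,u_2,\ldots$. With the product $(f+\omega)(f'+\omega')=ff'+f\omega'+f'\omega$, the space $E=B_+\oplus\Omega$ is an associative commutative algebra, and therefore a Novikov algebra. It is not right nilpotent, since $x_1\cdots x_m\neq 0$ for all $m$. The map
\[
f+\omega\ \mapsto\ f+\omega+\sum_i\frac{\partial f}{\partial x_i}u_i
\]
is an automorphism of order $p$. A nonzero element of $B_+$ has a nonzero partial derivative, so the algebra of invariants is $\Omega$, which has zero multiplication.

Let a subgroup $P\leq G$ of order $p$ act on $E$ through this automorphism. Let $N$ be the algebra of all functions $F:G\to E$ such that $F(uh)=F(u)^h$ for $u\in G$ and $h\in P$, with pointwise operations and with the action $F^g(u)=F(gu)$. Then $N$ is a direct sum of $|G|/p$ copies of $E$ and is not solvable, whereas $N^G\cong\Omega$ has zero multiplication.
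\end{ex}

Theorem \ref{t1} and Example \ref{e2} together give a complete criterion.

\begin{co}\label{c2}
For a finite group $G$ and a field $K$ the following conditions are equivalent:

$(i)$ the characteristic of $K$ does not divide $|G|$;

$(ii)$ every Novikov algebra over $K$ on which $G$ acts with a solvable algebra of invariants is solvable.
\end{co}

\section{Gradings by arbitrary groups}

In this section $G$ is any group, written multiplicatively, with identity $e$. A $G$-grading of $N$ is a decomposition $N=\bigoplus_{g\in G}N_g$ with $N_gN_h\subseteq N_{gh}$. It is {\em supported in} $X\subseteq G$ if $N_g=0$ for all $g\notin X$.

We need a standard observation on subset sums in abelian groups.

\begin{lm}\label{l6}
Let $g_1,\ldots,g_m$ be elements of an abelian group $\Gamma$. Let $\Sigma$ be the set of all products $\prod_{i\in I}g_i$, where $I\subseteq\{1,\ldots,m\}$, and let $H=\{h\in\Gamma\mid h\Sigma=\Sigma\}$. Then $H\subseteq\Sigma$, and $g_i\notin H$ for at most $|\Sigma|/|H|-1$ indices $i$.
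\end{lm}
\begin{proof}
The inclusion holds because $e\in\Sigma$. Put $\Sigma_0=H$ and $\Sigma_i=\Sigma_{i-1}\cup g_i\Sigma_{i-1}$. These sets are unions of cosets of $H$, and $\Sigma_m=H\Sigma=\Sigma$. So $\Sigma_i\neq\Sigma_{i-1}$ for at most $|\Sigma|/|H|-1$ indices $i$. If $\Sigma_i=\Sigma_{i-1}$, then $g_i\Sigma_{i-1}=\Sigma_{i-1}$. Since $\Sigma$ is a union of translates of $\Sigma_{i-1}$, it follows that $g_i\in H$.
\end{proof}

\begin{theor}\label{t2}
Let $G$ be an arbitrary group and let $X$ be a finite subset of $G$ with $e\in X$ and $|X|=d$. If $K$ has characteristic $p>0$, assume that $X$ contains no subgroup of order $p$. Let $N$ be a Novikov algebra over $K$ with a $G$-grading supported in $X$. If $N_e^{[r]}=0$, then
\[
N^{[2dr+3d+1]}=0.
\]
In particular, $N$ is solvable whenever $N_e$ is solvable.
\end{theor}
\begin{proof}
Put $c=2r+3$. We use induction on $d$. Suppose that
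\[
yx_1\cdots x_m\neq 0,\qquad y\in N_g,\quad x_i\in N_{g_i}.
\]
We have to show that $m\leq cd-1$.

By (\ref{f2}), the product remains nonzero if we permute the $x_i$ or omit some of them. In particular, $yx_ix_j=yx_jx_i\neq 0$ for $i\neq j$, whence $g_ig_j=g_jg_i$. So the $g_i$ generate an abelian group $\Gamma$. Define $\Sigma$ and $H$ as in Lemma \ref{l6}. Then $g\Sigma\subseteq X$, and hence $q=|H|\leq|\Sigma|\leq d$. We claim that the subalgebra $B=\bigoplus_{h\in H}N_h$ satisfies
\begin{equation}\label{f11}
B^{[cq-1]}=0.
\end{equation}

Suppose first that $H\subseteq X$, which is always the case if $d=1$. By the hypothesis on $X$ and Cauchy's theorem, $q\neq 0$ in $K$. Let $\overline K$ be an algebraic closure of $K$. The group $\Hom(H,\overline K^{\,*})$ has order $q$ and acts on $\overline K\otimes B$ by automorphisms, a character $\chi$ multiplying $\overline K\otimes N_h$ by $\chi(h)$. The algebra of invariants is $\overline K\otimes N_e$. Hence (\ref{f11}) holds by Theorem \ref{t1}.

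If $H\not\subseteq X$, then the grading of $B$ is supported in $X\cap H$. This set contains $e$ and has at most $q-1<d$ elements. By the induction hypothesis, $B^{[c(q-1)+1]}=0$, and (\ref{f11}) follows again.

By (\ref{f11}) and Lemma \ref{l2}, $R(B)^{cq}=0$. So $g_i\in H$ for at most $cq-1$ indices $i$. Together with Lemma \ref{l6}, this gives
\[
m\leq cq+\frac dq-2=cd-1-(d-q)\Bigl(c-\frac1q\Bigr)\leq cd-1.\qedhere
\]
\end{proof}

The algebra of Example \ref{e1} is $\mathbb{Z}_n$-graded, so the coefficient $2d$ of $r$ in Theorem \ref{t2} cannot be lowered. The hypotheses on $X$ cannot be weakened either.

\begin{ex}\label{e3}
Let $K$ have characteristic $p>0$, and let $X$ contain a subgroup of order $p$, which we identify with $\mathbb{Z}_p$. Take the algebra $N$ with basis $e_i$, $i\in\mathbb{Z}_p$, and multiplication (\ref{f10}) with $\gamma=0$. Its natural grading is supported in $X$, and its identity component $Ke_0$ has zero multiplication. But $e_ie_1=e_{i+1}$, so $N^2=N$. The same formula with $i\in\mathbb{Z}$ shows that, over any field, the finiteness of $X$ is essential.
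\end{ex}

\section{Actions of semisimple Hopf algebras}

In this section $K$ has characteristic $0$. We replace the argument of Sections 3 and 4 by the following lemma on matrices.

\begin{lm}\label{l7}
Let $F$ be a unital associative commutative $\mathbb{Q}$-algebra, let $a\in F$, and let $Z,B\in M_n(F)$. Suppose that $\det(a-Z)=0$, $\Tr Z=0$, and
\[
\Tr(Z^{k+1})+k\Tr(BZ^{k-1})=0\quad\text{for all }k\geq 1.
\]
Then $a^{n^2}=0$.
\end{lm}
\begin{proof}
Consider the polynomials
\begin{align*}
P&=\det(1-tZ)=1+p_1t+\ldots+p_nt^n,\\
Q&=t\Tr\bigl(B\adj(1-tZ)\bigr)=q_1t+\ldots+q_nt^n.
\end{align*}
In $F[[t]]$ we have
\[
-P'/P=\sum_{k\geq 0}\Tr(Z^{k+1})t^k,\qquad Q/P=\sum_{k\geq 1}\Tr(BZ^{k-1})t^k.
\]
So the conditions on traces say that $P'/P=t(Q/P)'$. Thus
\begin{equation}\label{f12}
PP'-t(Q'P-QP')=0,\qquad a^n+p_1a^{n-1}+\ldots+p_n=0.
\end{equation}

Now regard $a,p_1,\ldots,p_n,q_1,\ldots,q_n$ as $2n+1$ independent variables over $\mathbb{Q}$, with $\deg a=1$, $\deg p_i=i$, and $\deg q_i=i+1$. The terms of $Q'P$ and $QP'$ containing $t^{2n-1}$ cancel. Hence the first expression in (\ref{f12}) has the form $\sum_{j=1}^{2n}f_jt^{j-1}$, where $f_j$ is homogeneous of degree $j$. The second expression, which we call $f$, is homogeneous of degree $n$. It suffices to prove that $a^{n^2}$ lies in the ideal $(f,f_1,\ldots,f_{2n})$.

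Consider a common complex zero of these polynomials. At this point $P'/(tP)=(Q/P)'$. If $P\neq 1$, then $P$ has a root $t_0\neq 0$ of some multiplicity $l\geq 1$, and $P'/(tP)$ has the residue $l/t_0\neq 0$ at $t_0$. This is impossible for the derivative of a rational function. Therefore $P=1$. It follows that $Q'=0$, so $Q=0$, and that $a=0$.

Thus the $2n+1$ polynomials $f,f_1,\ldots,f_{2n}$ form a homogeneous system of parameters of the polynomial ring, and hence a regular sequence. The quotient by them is finite dimensional and has the Hilbert series
\[
\frac{(1-w^n)\prod_{j=1}^{2n}(1-w^j)}{(1-w)\prod_{i=1}^n(1-w^i)(1-w^{i+1})}.
\]
This is a polynomial in $w$ of degree $n+n(2n+1)-1-n(n+2)=n^2-1$. So the quotient is zero in degree $n^2$.
\end{proof}

Let $\mathcal H$ be a semisimple Hopf algebra of finite dimension $n$ over $K$, with counit $\varepsilon$. An action of $\mathcal H$ on $N$ is a left module structure such that $h(xy)=\sum(h_{(1)}x)(h_{(2)}y)$. The subalgebra of invariants is
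\[
N^{\mathcal H}=\{x\in N\mid hx=\varepsilon(h)x\text{ for all }h\in\mathcal H\}.
\]
Put $C=\mathcal H^*$, and let $\Lambda\in C^*=\mathcal H$ be the character of the left regular representation of $C$. We use the following consequence of the work of R. Larson and D. Radford \cite{LR1,LR2}: {\em in characteristic $0$ the antipode $\sigma$ of $\mathcal H$ satisfies $\sigma^2=\mathrm{id}$, and $\Lambda$ is an integral, that is, $h\Lambda=\varepsilon(h)\Lambda$ for all $h\in\mathcal H$.} In particular, $\Lambda N\subseteq N^{\mathcal H}$.

\begin{theor}\label{t3}
Let a semisimple Hopf algebra $\mathcal H$ of finite dimension $n$ act on a Novikov algebra $N$ over a field of characteristic $0$. If $(N^{\mathcal H})^{[r]}=0$, then
\[
N^{[n^2(r+1)+1]}=0.
\]
In particular, $N$ is solvable whenever $N^{\mathcal H}$ is solvable.
\end{theor}
\begin{proof}
Define an action of $\mathcal H$ on $\End_K(N)$ by
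\[
y(h\cdot s)=\sum h_{(2)}\bigl((\sigma^{-1}(h_{(1)})y)s\bigr),\qquad y\in N.
\]
The relations $\sum h_{(2)}\sigma^{-1}(h_{(1)})=\sum\sigma^{-1}(h_{(2)})h_{(1)}=\varepsilon(h)1$ give
\[
h\cdot 1=\varepsilon(h)1,\qquad h\cdot(st)=\sum(h_{(1)}\cdot s)(h_{(2)}\cdot t),\qquad h\cdot R(x)=R(hx).
\]
So $S$ is an $\mathcal H$-module algebra. Equivalently, if $\{h_i\}$ and $\{h_i^*\}$ are dual bases of $\mathcal H$ and $C$, then
\[
\rho:S\to S\otimes C,\qquad\rho(s)=\sum_i(h_i\cdot s)\otimes h_i^*,
\]
is a homomorphism of unital algebras. Let $\Phi(s)\in M_n(S)$ be the matrix of the left multiplication by $\rho(s)$ on the free $S$-module $S\otimes C$. Then $\Phi$ is a homomorphism, and
\[
\Tr\Phi(s)=\sum_i\Lambda(h_i^*)\,h_i\cdot s=\Lambda\cdot s.
\]
Put $J=R(N^{\mathcal H})S$. We obtain
\begin{equation}\label{f13}
\Tr\Phi(R(y))=R(\Lambda y)\in J\quad\text{for all }y\in N.
\end{equation}

Evaluation at $1\in\mathcal H$ is an algebra homomorphism $\eta:C\to K$ with $(\mathrm{id}\otimes\eta)\rho(s)=s$. Hence the left multiplication by $s\otimes 1-\rho(s)$ maps $S\otimes C$ into $S\otimes\ker\eta$. In a suitable basis of $C$ its matrix has a zero row, and so $\det(s-\Phi(s))=0$ for all $s\in S$.

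Fix $x\in N$ and put $a=R(x)$, $b=D_x(a)$, $Z=\Phi(a)$, and $B=\Phi(b)$. By (\ref{f4}),
\[
R(xa^k)=a^{k+1}+kba^{k-1}\quad(k\geq 1).
\]
Applying (\ref{f13}) to $y=x$ and to $y=xa^k$, we see that the images of $a$, $Z$, and $B$ over $F=S/J$ satisfy the hypotheses of Lemma \ref{l7}. Thus $R(x)^{n^2}\in J$ for every $x\in N$. Since $S$ is commutative and the characteristic is $0$, linearization gives $V^{n^2}\subseteq J$. Finally, $J^{r+1}=0$ by Lemma \ref{l2}. Hence $V^{n^2(r+1)}=0$ and $N^{[n^2(r+1)+1]}=0$.
\end{proof}

\end{document}
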